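\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assL}{Assumption L}
\newtheorem*{assR}{Assumption R}
\numberwithin{equation}{section}

\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bC}{\mathbf C}
\newcommand{\bn}{\mathbf n}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\mb}{\overline m}
\newcommand{\one}{\mathbf 1}
\newcommand{\Poi}{\mathrm{Poi}}

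\title{An Integral Test for Branching Interval Partition Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We mark the jumps of a spectrally positive L\'evy process by excursions of a one-dimensional diffusion and read off an interval partition at each level. Buckland showed that the resulting evolution has a continuous Markovian version for two classes of diffusions that are comparable to squared Bessel processes near $0$. We give a necessary and sufficient condition for continuity. It applies to regular and exit boundaries alike, under a mild regularity assumption on the speed measure. When the condition holds, the evolution itself is continuous and strongly Markovian. When it fails, the total length is infinite on a dense set of levels. This can happen even if the total length is almost surely finite at each fixed level.
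\end{abstract}

{\small
\noindent\textbf{\textit{Keywords:}} interval partition; branching process; excursion theory; L\'evy process; local time; exceptional times

\noindent\textbf{\textit{MSC2020 subject classification:}} Primary 60J25; 60J60; 60J80, Secondary 60G17; 60G51; 60J55}

\section{Introduction}
In a binary homogeneous Crump--Mode--Jagers population, individuals have independent lifetimes and produce children one at a time at a constant rate \cite{Jagers}. Lambert \cite{Lambert} encoded such a population by a spectrally positive L\'evy process (SPLP) whose jumps are the lifetimes, so that the individuals alive at time $y$ are the jumps across level $y$. Forman, Pal, Rizzolo and Winkel \cite{FPRW} gave each individual a size that performs an excursion of a self-similar diffusion. Listing the current sizes from left to right produces a process with values in the following space.

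\begin{definition}[Interval partitions]
An \emph{interval partition} $\beta$ is a collection of disjoint open subintervals, called blocks, of a bounded interval $[0,\|\beta\|]$, whose union has full Lebesgue measure in that interval. The set of all interval partitions is denoted by $\mathcal I_H$.
\end{definition}

Buckland \cite{Buckland} extended the construction to general diffusions and called the size of an individual its \emph{health}. He found the condition under which the total health at a fixed time is finite, and he proved continuity and Markov properties for two classes of diffusions. The difficulty is that births occur at an infinite rate. At exceptional times there are many more small individuals than at a typical time, and their total health may explode. In this paper we determine exactly when it does.

\subsection{Construction of the scaffolding and the skewer process}\label{sec:construction}
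Let $\bZ$ be a regular diffusion on $E=[0,c)$ or $E=[0,c]$ that can reach $0$, with scale function $s$, where $s(0)=0$. In the first case $s(c-)=\infty$, and in the second $c$ is a reflecting, possibly sticky, boundary. We work throughout in natural scale. Thus we put
\[
 \bY=s(\bZ),\qquad g=s^{-1},\qquad\text{so that}\qquad \bZ=g(\bY).
\]
We call values of $\bY$ \emph{widths} and values of $\bZ$ \emph{healths}. Let $m$ be the speed measure of $\bY$, so that its generator is $\frac{d}{dm}\frac d{dx}$, and let $\mb(x)=m((x,\infty))$. We write $\PP_x$ for the law of $\bY$ started at $x$ and absorbed at $0$, $\zeta$ for the lifetime of a path, and $r(x)=\EE_x(\zeta)$.

Let $\nu$ be the Pitman--Yor excursion measure of $\bY$, and let $\bN$ be a Poisson random measure (PRM) with intensity $\mathrm{Leb}\otimes\nu$. Its atoms $(t,f_t)$ are called \emph{spindles}. If $\nu(\zeta^2\wedge\zeta)<\infty$, the compensated sum of the lifetimes $\zeta(f_t)$ is a centred SPLP $\bX$ without Gaussian part, called the \emph{scaffolding}. Its Laplace exponent $\psi$ and its scale function $W$ are given by
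\[
 \psi(\lambda)=\nu\big(e^{-\lambda\zeta}-1+\lambda\zeta\big),\qquad \int_0^\infty e^{-\lambda x}W(x)\,dx=\frac1{\psi(\lambda)} .
\]
We write $T_y$ for the time at which $\bX$ hits $y$. Spindles are extended by $0$ outside their lifetimes, and the width of spindle $t$ at level $y$ is $x_t(y)=f_t(y-\bX_{t-})$.

\begin{definition}[Skewer process]
Let $T$ be a $(0,\infty)$-valued random variable. The \emph{total health} at level $y$ is $\cM(y)=\sum_{t\le T}g(x_t(y))$. If it is finite, the \emph{skewer} $\beta^y$ is the interval partition whose block lengths are the non-zero terms of this sum, in the order of $t$.
\end{definition}

Continuity of $y\mapsto\beta^y$ always refers to the metric $d_H'$ used in \cite{Buckland}, which we recall in Section \ref{sec:metric}.

\subsection{Main results}
The first assumption only says that the construction is possible.

\begin{assL}
We have $\mb(x)<\infty$ for all $x>0$, and $\int_0^1\mb(x)^2dx<\infty$.
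\end{assL}

Indeed, under the standing conditions A1 and A2 of \cite{Buckland}, it is equivalent to the existence of the scaffolding; see Proposition \ref{prop:levy}. The second assumption excludes speed measures that are extremely thin or extremely concentrated near $0$.

\begin{assR}
There is $K\ge1$ such that, for all sufficiently small $x>0$,
\[
 \text{(R1)}\quad m((x^2,x])\ge x^K,\qquad\qquad \text{(R2)}\quad m([x,x+x^K])\le x .
\]
\end{assR}

Assumption R holds whenever $m$ has, near $0$, a density between $x^{p}$ and $x^{-p}$ for some $p>0$. Neither assumption involves $g$. To state the test, put
\begin{equation}\label{eq:Lambda}
 a_k=2^{-2^k},\qquad B_k=(a_{k+1},a_k],\qquad \Lambda_k=\Big(\sum_{j=0}^k\sqrt{2^jW(a_j)}\Big)^2 ,
\end{equation}
so that $a_{k+1}=a_k^2$, and, with the convention $1/\log\infty=0$,
\begin{equation}\label{eq:SG}
 S_k=\Lambda_k\int_{B_k}g\,dm,\qquad
 \Gamma_k=\sup_{b\in B_k}\ \frac{2^k\,g(b)}{\log\Big(e+\dfrac{2^k}{\Lambda_k\,m([b,a_k])}\Big)} .
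\end{equation}
Series in $k$ start from an index large enough for their terms to be defined. Informally, $\Lambda_k$ is the largest local time visible at resolution $a_k$, and $S_k$ is the mean health carried by widths in $B_k$ at a level with that local time. The term $\Gamma_k$ is the largest excess over this mean that some level achieves.

\begin{theorem}[Integral test]\label{thm:main}
Suppose that Assumptions L and R hold, and let $T$ be any $(0,\infty)$-valued random variable.
\begin{enumerate}[(i)]
\item If $\sum_k(S_k+\Gamma_k)<\infty$, then a.s.\ $\cM(y)<\infty$ for all $y\in\mathbb R$, and $y\mapsto\beta^y$ is continuous.
\item If $\sum_k(S_k+\Gamma_k)=\infty$, then a.s., in every open interval contained in the range $\bX([0,T))$, the total health is infinite on a dense set of levels and is unbounded on the rational levels.
\end{enumerate}
\end{theorem}

In case (ii), no continuous process agrees with the skewer at all rational levels, so passing to a modification does not help. In three natural regimes the test takes a simple form.

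\begin{corollary}\label{cor:tests}
Under Assumptions L and R, the series in Theorem \ref{thm:main} converges if and only if:
\begin{enumerate}[(a)]
\item $\displaystyle\int_0 g\,dm<\infty$, when $\sum_k\sqrt{2^k/\mb(a_k)}<\infty$, for instance when $\mb(x)\ge(\log\frac1x)^{1+\varepsilon}$ near $0$;
\item $\displaystyle\int_0 g(x)\big(\log\log\tfrac1x\big)^2\,m(dx)<\infty$, when $\mb(x)\asymp\log\frac1x$ near $0$;
\item $\displaystyle\int_0\frac{g(x)}{x\log\frac1x}\,dx<\infty$, when $m((0,x])\le x^\varepsilon$ near $0$ for some $\varepsilon>0$.
\end{enumerate}
\end{corollary}

A good part of the test survives for arbitrary speed measures.

\begin{theorem}[General speed measures]\label{thm:general}
Suppose only that Assumption L holds. If $\sum_kS_k=\infty$, then the conclusion of Theorem \ref{thm:main}(ii) holds. If
\begin{equation}\label{eq:general}
 \sum_k\Big(\Lambda_k\int_{B_k}g(2x)\,m(dx)+2^kg(a_k)\Big)<\infty,
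\end{equation}
then the conclusion of Theorem \ref{thm:main}(i) holds. In particular, if $g(2x)=O(g(x))$ and $\int_0g(x)\,dx/x<\infty$, then the skewer process is continuous if and only if $\sum_kS_k<\infty$.
\end{theorem}

We now turn to the Markov property. A \emph{clade} from width $x$ consists of an initial spindle $f\sim\PP_x$, placed at level $0$, followed by an independent copy of $(\bN,\bX)$ started at $\bX_0=\zeta(f)$ and stopped at $T_0$. We denote its law by $\bC_x$. Let $\cS$ be the set of $\beta\in\mathcal I_H$ with block lengths $|U|\in E$ and
\[
 \sum_{U\in\beta}r(s(|U|))<\infty ,
\]
that is, with summable expected lifetimes. For $\beta\in\cS$, take independent clades with laws $\bC_{s(|U|)}$, $U\in\beta$, and let $\beta^y$ be the concatenation of their skewers at level $y$, in the order of $\beta$. We write $\bP_\beta$ for the law of $(\beta^y,y\ge0)$.

\begin{theorem}[Interval partition diffusions]\label{thm:markov}
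Suppose that Assumption L holds, and that the conclusion of Theorem \ref{thm:main}(i) holds for every $T$.
\begin{enumerate}[(i)]
\item For every $\beta\in\cS$, the process under $\bP_\beta$ stays in $\cS$, is continuous on $(0,\infty)$, and is strongly Markovian in its right-continuous natural filtration.
\item Let $\cS_0$ be the set of $\beta\in\cS$ from which the process is a.s.\ continuous at $0$. Then $\cS_0$ is a Borel set containing the finite partitions in $\cS$. For every $\beta\in\cS$, a.s.\ $\beta^y\in\cS_0$ for all $y>0$. Hence $(\bP_\beta,\beta\in\cS_0)$ is a continuous strong Markov process on $\cS_0$.
\item Let $T$ be an inverse local time of $\bX$ at $0$ (unbounded variation) or the $n$th return time to $0$ (bounded variation). Then the skewer process $(\beta^y,y\ge0)$ is this diffusion, started from the random state $\beta^0\in\cS_0$.
\end{enumerate}
\end{theorem}

We do not claim that the test of Theorem \ref{thm:main} remains exact without Assumption R, and we do not describe $\cS_0$ explicitly.

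\subsection{Examples}
The main results of \cite{Buckland}, its Theorems 1.5 and 1.6, concern transformations $\varphi$ of a diffusion with infinitesimal variance $4z$. If that diffusion has scale function $\tilde s$, its speed measure is $M(dz)=dz/(2z\tilde s'(z))$, and our $g$ is $\varphi\circ\tilde s^{-1}$. In the first two examples, $\tilde s'$ lies between constant multiples of powers of $z$. The density of $m$ therefore lies between powers of $x$, and Assumption R holds. As in \cite{Buckland}, we assume that $M$ is finite away from $0$.

\begin{example}[Assumption B of \cite{Buckland}]
Let the drift lie in $[-2\alpha^+,-2\alpha^-]\subset(-2,0)$ near $0$, and put $\overline M(z)=M((z,\infty))$. For small $z<u$ we have $(u/z)^{\alpha^-}\le\tilde s'(u)/\tilde s'(z)\le(u/z)^{\alpha^+}$. Hence $\tilde s'\overline M$ is bounded near $0$, and $C^{-1}z^{-\alpha^-}\le\overline M(z)\le Cz^{-\alpha^+}$. Thus $\int_0\overline M{}^2d\tilde s\le C\int_0\overline M\,dz<\infty$, which is Assumption L, and Corollary \ref{cor:tests}(a) applies. We obtain a continuous strong Markov process \emph{if and only if} $\int_0\varphi\,dM<\infty$.

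In \cite{Buckland}, a continuous modification is obtained when $\varphi$ is H\"older continuous of order greater than $\alpha^+$, and the strong Markov property requires a further condition, B5. Both conditions are unnecessary, and the skewer process itself is continuous.
\end{example}

\begin{example}[Assumption C of \cite{Buckland}]
If the drift lies in a compact subset of $(0,2)$ near $0$, then Corollary \ref{cor:tests}(c) applies. Condition C3 of \cite{Buckland} is used there to ensure that $\int_0g(x)x^{-2}dx<\infty$. The exact condition has $x\log\frac1x$ in place of $x^2$. Theorem \ref{thm:markov} gives the strong Markov property, which was conjectured in \cite{Buckland} for this class.
\end{example}

\begin{example}[Cases left open in \cite{Buckland}]
For reflected Brownian motion on a bounded interval, reflected Brownian motion with negative drift, and the reflected Ornstein--Uhlenbeck process, $g(x)\asymp x$ and $m((0,x])\asymp x$. Corollary \ref{cor:tests}(c) applies and the test is satisfied.

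For the Wright--Fisher diffusion with drift $-\gamma_1z$, $\gamma_1>0$, we have $g(x)\asymp x$, and $m$ has density of order $1/x$ near $0$. The same density appears for diffusions that agree near $0$ with the squared Bessel process of dimension $0$, and in \cite[Example 1.11]{Buckland} the function $g$ is H\"older continuous. In both cases the test of Corollary \ref{cor:tests}(b) is satisfied. All these diffusions therefore generate continuous strong Markov evolutions.
\end{example}

\begin{example}[Summability at fixed levels is not enough]
Let $\bY$ be reflected Brownian motion on $[0,1]$, and let $g(x)=1/\log\log\frac1x$ near $0$. At each fixed level there are a.s.\ only finitely many blocks. By Corollary \ref{cor:tests}(c), the total health is nevertheless infinite on a dense set of levels.

For an example with an exit boundary, take $m(dx)=dx/(2x)$ and $g(x)=(\log\frac1x)^{-1}(\log\log\frac1x)^{-2}$ near $0$. Then $\int_0g\,dm<\infty$, but the test of Corollary \ref{cor:tests}(b) fails.
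\end{example}

\subsection{Related work}
The construction, the language of clades, and the route to the strong Markov property through continuity in the initial state come from \cite{FPRW}. For self-similar diffusions, that paper proves continuity in a stronger metric that also records diversity, using the uniform estimates of \cite{Uniform}. We do not consider that metric. The closest work to ours is \cite{Buckland}, where the law of the crossing width and the decomposition in Lemma \ref{lem:biclade} are obtained in the case of unbounded variation.

Assumption L is the condition under which Kasahara and Watanabe \cite{KW} construct a renormalised inverse local time, and it corresponds to Kotani's class of strings \cite{Kotani}; see the account in \cite{YY}. Proposition \ref{prop:levy}, which addresses a question raised in \cite{Buckland}, should therefore be regarded as essentially known.

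Boundedness of $(\Lambda_k)$ is a series version of Barlow's condition for continuity of local times \cite{Barlow85,Barlow88}; see \cite[Lemma 2.2]{LS} for SPLPs. Lemma \ref{lem:lt} adapts the chaining argument from that theory. The proof of continuity for exit boundaries in \cite{Buckland} needs bounded local times, whereas we allow $\Lambda_k\to\infty$. Our lower bound combines two standard tools, a change of measure and a truncated second moment, with Lambert's description of a population by coalescence depths \cite{Lambert}.

\subsection{Structure of this paper}
Section \ref{sec:prelim} lists the classical facts that we use. Section \ref{sec:scaffolding} describes the spindles that cross a fixed level and bounds local times on grids. In Section \ref{sec:main} we prove the upper bound, construct exceptional levels, deduce Theorems \ref{thm:main} and \ref{thm:general} and Corollary \ref{cor:tests}, and finally prove Theorem \ref{thm:markov}. The letter $C$ denotes a finite constant that may change from line to line.

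\section{Preliminaries}\label{sec:prelim}
\subsection{The metric on interval partitions}\label{sec:metric}
Following \cite{Metrics}, $d_H'(\beta,\gamma)$ is the infimum of
\[
 \sum_{i\le n}\big||U_i|-|V_i|\big|+\max\Big\{\|\beta\|-\sum_{i\le n}|U_i|,\ \|\gamma\|-\sum_{i\le n}|V_i|\Big\}
\]
over $n\ge0$ and all left-to-right sequences of blocks $U_1,\dots,U_n\in\beta$ and $V_1,\dots,V_n\in\gamma$. The map $\beta\mapsto\|\beta\|$ is continuous. If $\beta$ and $\gamma$ have block lengths $(u_i)$ and $(v_i)$, indexed by the same ordered set with zeros allowed, then matching equal indices gives
\begin{equation}\label{eq:l1}
 d_H'(\beta,\gamma)\le\sum_i|u_i-v_i| .
\end{equation}

\subsection{Diffusions and the Pitman--Yor excursion measure}
In this subsection we assume A1 and A2 of \cite{Buckland}, namely that $\int_0x\,m(dx)<\infty$ and that $\mb$ is finite on $(0,\infty)$. Both follow from Assumption L.

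The diffusion killed at $b\ge0$ has Green function $(x\wedge z-b)^+$ with respect to $m$. For $b=0$ it has a symmetric, jointly continuous transition density $p_t(x,z)$ with respect to $m$ \cite[Chapter 4]{IM}. In particular,
\[
 r(x)=\int(x\wedge z)\,m(dz)=\int_0^x\mb(z)\,dz
\]
is concave and strictly increasing. Under Assumption L, the Cauchy--Schwarz inequality gives $r(x)\le C\sqrt x$ for $x\le1$.

Under $\nu$, the excursions that reach $x$ have mass $1/x$, and after reaching $x$ they continue with law $\PP_x$. At positive times, $\nu$ is Markovian with the killed semigroup \cite[Section 3]{PY}.

\begin{lemma}\label{lem:occ}
Under the measure $\one_{\{0<v<\zeta(f)\}}\,dv\,\nu(df)$, the width $f(v)$ is distributed according to $m$. Given $f(v)=x$, the future $f(v+\cdot)$ is independent of the past and has law $\PP_x$, and the age $v$ has law $\PP_x(\zeta\in\cdot)$.
\end{lemma}
\begin{proof}
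The part of the excursion after it first hits $\varepsilon$ has occupation measure $\varepsilon^{-1}(\varepsilon\wedge z)m(dz)$, which increases to $m$ as $\varepsilon\downarrow0$. The second claim is the Markov property. By symmetry of $p_t$,
\[
 \int_t^\infty\nu(f(v)\in dx)\,dv=\Big(\int p_t(z,x)\,m(dz)\Big)m(dx)=\PP_x(\zeta>t)\,m(dx).\qedhere
\]
\end{proof}

\subsection{Excursions of the scaffolding}
We use the following facts from \cite[Chapters IV and VII]{Bertoin} and \cite[Chapter 8]{Kyprianou}. The function $W$ is positive, continuous and increasing on $(0,\infty)$, and is set to $0$ on $(-\infty,0)$. Started at $z\in(0,t]$, the process $\bX$ hits $0$ before exceeding $t$ with probability $W(t-z)/W(t)$. Its potential densities, when killed at $0$ and when killed on leaving $[0,t]$, are respectively
\begin{equation}\label{eq:pot}
 u(x,z)=W(z)-W(z-x),\qquad u_t(x,z)=\frac{W(t-x)W(z)}{W(t)}-W(z-x).
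\end{equation}

Since there is no Gaussian part, $\bX$ a.s.\ passes above a fixed level only by jumps. Every excursion away from that level stays below it, jumps over it, and then stays above it until it returns \cite{Millar,PPR}. After $T_y$, the excursions away from $y$, together with their spindles, form a PRM indexed by local time. Its intensity is $\mathrm{Leb}\otimes\bn$, where $\bn$ does not depend on $y$. In the case of bounded variation, $\bn$ is finite, and we obtain the PRM by separating successive excursions by independent exponential amounts of local time. The two cases then need no separate treatment.

\section{Scaffolding and spindles -- Assumption L}\label{sec:scaffolding}
\subsection{The L\'evy measure condition}
\begin{proposition}\label{prop:levy}
Under A1 and A2, we have $\nu(\zeta^2\wedge\zeta)<\infty$ if and only if $\int_0r\,dm<\infty$, and this holds if and only if $\int_0\mb(x)^2dx<\infty$. Moreover,
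\begin{equation}\label{eq:psi}
 \psi(\lambda)=\lambda\int\EE_x\big(1-e^{-\lambda\zeta}\big)\,m(dx)=\lambda^2\int r(z)\,\EE_z\big(e^{-\lambda\zeta}\big)\,m(dz).
\end{equation}
\end{proposition}
\begin{proof}
We have $e^{-\lambda\zeta}-1+\lambda\zeta=\lambda\int_0^\zeta(1-e^{-\lambda(\zeta-v)})dv$, so Lemma \ref{lem:occ} gives the first equality. Next, $1-e^{-\lambda\zeta}=\lambda\int_0^\zeta e^{-\lambda(\zeta-v)}dv$, so
\[
 \EE_x\big(1-e^{-\lambda\zeta}\big)=\lambda\int(x\wedge z)\,\EE_z\big(e^{-\lambda\zeta}\big)\,m(dz).
\]
This gives the second equality. Now $\EE_x(1-e^{-\lambda\zeta})\le1\wedge\lambda r(x)$ and $r(0+)=0$. Hence the first expression in \eqref{eq:psi} is finite if $\int_0r\,dm<\infty$, and the second is infinite otherwise. Finally, $\int_{(0,b]}r\,dm=\int_0^b\mb(x)^2dx-\mb(b)r(b)$.
\end{proof}

Assumption L is in force from now on.

\subsection{Decomposition at the crossing width}
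For an excursion away from $0$, let $x$ be the width at level $0$ of the spindle that crosses that level. Let $D$ be the \emph{depth} of the excursion, that is, minus its infimum. Its \emph{height} is its supremum. Cutting the crossing spindle at level $0$ splits the excursion into an \emph{anti-clade} below, which we take to include $x$, and a clade above.

\begin{lemma}\label{lem:biclade}
We can normalise $\bn$ so that the following hold.
\begin{enumerate}[(i)]
\item $\bn(x\in\cdot)=m$, and given the anti-clade, the clade has law $\bC_x$.
\item $\bn(D>t\,|\,x)=\bC_x(\mathrm{height}>t)\le r(x)/t$.
\item $\bn(D>t)=\bn(\mathrm{height}>t)=1/W(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa(t)=\bn(D>t)$. For $0<v<t$ we compute in two ways the occupation density at $-v$, under $\bn$, before the excursion reaches $-t$. Started at $t$, the scaffolding accumulates mean local time $1/\kappa(t)$ at $t$ before $T_0$, and $u(t,t-v)=W(t-v)$. So the density is $\kappa(t)W(t-v)$. On the other hand, for $t'<v$, the strong Markov property on hitting $-t'$ shows that it equals
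\[
 \kappa(t')\,u_t(t-t',t-v)=\kappa(t')W(t')\,W(t-v)/W(t).
\]
Hence $\kappa W$ is constant, and we normalise it to be $1$.

Let $v$ now denote the distance below $0$ from which the crossing spindle $f$ starts. By the compensation formula,
\[
 \bn(D\le t,\ dv,\ df)=\frac{W(t-v)}{W(t)}\,\one_{\{v<\zeta(f)\}}\,dv\,\nu(df),
\]
and given $v$, the spindle $f$ is independent of the path before it. Let $t\to\infty$, so that the ratio increases to $1$. Then Lemma \ref{lem:occ} and the Markov property after the crossing give (i). Lemma \ref{lem:occ} also gives
\[
 \bn(D\le t\,|\,x)=\EE_x\big(W(t-\zeta)\big)/W(t)=\bC_x(\mathrm{height}\le t).
\]
The scaffolding of a clade is a non-negative martingale with mean $r(x)$, so the maximal inequality completes (ii). Integrating against $m$ gives (iii).
\end{proof}

\begin{lemma}\label{lem:W}
We have $\Lambda_k\le C2^k$ and $\Lambda_{k+1}\le6\Lambda_k$. For $b,t>0$,
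\begin{equation}\label{eq:W}
 \mb(b)-\frac tb\le\frac1{W(t)}\le\mb(b)+\frac1t\int_{(0,b]}r\,dm,\qquad W(t)\int_{\{r\le t/2\}}r\,dm\le2et .
\end{equation}
\end{lemma}
\begin{proof}
The first two claims follow from the monotonicity of $W$, since $(1+\sqrt2)^2<6$. By Lemma \ref{lem:biclade}, $1/W(t)=\int\bC_x(\mathrm{height}>t)\,m(dx)$. The integrand lies between $\PP_x(\zeta>t)$ and $1\wedge(r(x)/t)$. By Lemma \ref{lem:occ},
\[
 \int_{x>b}\PP_x(\zeta\le t)\,m(dx)\le t\,\nu(\sup f>b)\le t/b .
\]
This proves the two-sided bound. Finally, $1/\psi(1/t)\ge tW(t)/e$ because $W$ increases, while \eqref{eq:psi} gives $\psi(1/t)\ge\frac12t^{-2}\int_{\{r\le t/2\}}r\,dm$.
\end{proof}

\subsection{Local times on grids}
A \emph{descent from $H$} is the pair $(\bN,\bX)$ started at $\bX_0=H\in\mathbb N$ and stopped at $T_0$. We still let the process run after $T_0$ when defining the PRMs of excursions.

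For $y\in(0,H]$, let $L^y$ be the local time index of the first excursion from $y$ with depth greater than $y$, and put $L^0=0$. Then $L^y$ is exponential with mean $W(y)$. The spindles of the descent that cross $y$ are exactly the crossing spindles of the excursions with index less than $L^y$. Let $\mathbb G_k=a_k\mathbb Z\cap[0,H]$. These grids increase with $k$.

\begin{lemma}\label{lem:lt}
Almost surely, $\sup_k\max_{y\in\mathbb G_k}L^y/\Lambda_k<\infty$.
\end{lemma}
\begin{proof}
Let $v\in\mathbb G_{k+1}\setminus\mathbb G_k$, let $u$ be the largest point of $\mathbb G_k$ below $v$, and put $t=v-u\in[a_{k+1},a_k)$. Let $\Pi(l)$ count the excursions from $u$ with height greater than $t$ and index less than $lW(t)$. Let $\Pi'(l)$ count the excursions from $v$ with depth greater than $t$ and index less than $lW(t)$. By Lemma \ref{lem:biclade}, each is a Poisson process of unit rate. Moreover,
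\begin{equation}\label{eq:up}
 \Pi\big(L^u/W(t)\big)=\Pi'\big(L^v/W(t)\big)\quad\text{a.s.},
\end{equation}
since both sides count the upcrossings of $[u,v]$ before $T_0$.

By the Borel--Cantelli lemma, a.s.\ for all large $k$ we have $L^y\le1/a_k$ for every $y\in\mathbb G_{k+1}$. Also $1/W(t)\le C/a_{k+1}$ by \eqref{eq:W}. So both arguments in \eqref{eq:up} are at most $Ca_k^{-3}$.

The Chernoff bound and the inequality $n\log(n/l)-n+l\ge(\sqrt n-\sqrt l)^2$ give
\[
 \bP\big(|\sqrt{\Pi(l)}-\sqrt l|\ge z\big)\le2e^{-z^2}.
\]
Take $z=3\cdot2^{k/2}$, and sum over the integers $l\le Ca_k^{-3}+1$ and over all $v$. The total is at most $Ca_k^{-5}e^{-9\cdot2^k}$, which is summable in $k$. By monotonicity in $l$, a.s.\ for all large $k$, all $v$ and all real $l\le Ca_k^{-3}$, both $\sqrt{\Pi(l)}$ and $\sqrt{\Pi'(l)}$ are within $4\cdot2^{k/2}$ of $\sqrt l$. Now \eqref{eq:up} yields
\[
 \sqrt{L^v}\le\sqrt{L^u}+8\sqrt{2^kW(a_k)} .
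\]
Summing over $k$ proves the lemma.
\end{proof}

\section{Continuity and Markov property}\label{sec:main}
\subsection{Uniform bounds over all levels}
In this subsection $h$ is either $g$ or $r$. For a descent from $H$, put
\[
 G_k(y)=\sum_{t\le T_0}h(x_t(y))\,\one_{\{x_t(y)\in B_k\}} .
\]

\begin{lemma}\label{lem:upper}
Fix an integer $J\ge2$ and numbers $w_k>0$. Let
\[
 h_k(x)=\sup\{h(x'):x'\in B_k,\ |x'-x|\le a_{k+J}\},
\]
with $\sup\emptyset=0$. Almost surely there is a finite random $C$ such that, for all large $k$,
\[
 \sup_{0\le y\le H}G_k(y)\le h(a_k)+Cw_k\Big(2^k+\Lambda_k\int\big(e^{h_k/w_k}-1\big)dm\Big).
\]
\end{lemma}
\begin{proof}
Let $\eta=a_{k+J}$ and $\delta=a_{k+J+3}=\eta^8$. Consider an interval $I=[y,y+\delta]\subset[0,H]$ with $y\in\mathbb G_{k+J+3}$. Call a spindle \emph{fast} on $I$ if $x_t(y')\in B_k$ and $|x_t(y')-x_t(y)|>\eta$ for some $y'\in I$. We first show that fast spindles are rare.

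A fast spindle completes, at a level in $I$, an upcrossing or a downcrossing of one of the $2/\eta$ bands $[i\eta/2,(i+1)\eta/2]\subset[0,1]$. Consider a band $[p,p']$ with $p'$ in the state space. The excursions that reach $p'$ have $\nu$-mass $1/p'$, and they make on average $p'/(p'-p)$ upcrossings and equally many downcrossings. So the number of crossings of each band has $\nu$-integral at most $4/\eta$. Each crossing is completed in $I$ for a set of birth levels of length $\delta$. Therefore
\[
 \int_{\mathbb R}\nu\big(f(\cdot-z)\text{ is fast on }I\big)\,dz\le8\delta/\eta^2 .
\]
By \eqref{eq:pot} and the compensation formula, the expected number of fast spindles before $T_0$ is at most $8W(H)\delta/\eta^2$, whatever the starting point. By the strong Markov property, there are two or more with probability at most $C\delta^2/\eta^4$. The sum over all $I$ is at most $C\eta^4$, which is summable in $k$. So a.s., for all large $k$, each $I$ has at most one fast spindle, and then
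\[
 \sup_{y'\in I}G_k(y')\le h(a_k)+\sum_{t\le T_0}h_k(x_t(y)).
\]

It remains to bound the last sum at the grid points. Fix $n\in\mathbb N$, and let $\Sigma^y$ be the sum of $h_k(x)$ over the excursions from $y$ with index at most $n\Lambda_k$. By Lemma \ref{lem:biclade}(i) and the exponential formula,
\[
 \bP\Big(\Sigma^y>w_k\Big(2^{k+J+4}+n\Lambda_k\int\big(e^{h_k/w_k}-1\big)dm\Big)\Big)\le\exp\big(-2^{k+J+4}\big).
\]
This is summable over $y\in\mathbb G_{k+J+3}$ and $k$. By Lemmas \ref{lem:W} and \ref{lem:lt}, there is a.s.\ an $n$ such that $L^y\le n\Lambda_k$ for all $k$ and all $y\in\mathbb G_{k+J+3}$. For this $n$, the sum to be bounded is at most $\Sigma^y$.
\end{proof}

We record a consequence of (R1). Let $b\downarrow a_{k+1}$ in \eqref{eq:SG}, and use $m(B_k)\ge a_k^K$ and $\Lambda_k\ge\Lambda_0$. The logarithm is then at most $C2^k$, so that
\begin{equation}\label{eq:R1}
 g(a_{k+1})\le C\,\Gamma_k\qquad\text{for large $k$, under (R1).}
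\end{equation}

\begin{proposition}\label{prop:l1}
Let $T$ be a $(0,\infty)$-valued random variable. The map $y\mapsto(h(x_t(y)))_{t\le T}$ is a.s.\ continuous from $\mathbb R$ to $\ell^1$ in each of the following cases:
\begin{enumerate}[(a)]
\item $h=g$ and \eqref{eq:general} holds;
\item $h=g$, Assumption R holds, and $\sum_k(S_k+\Gamma_k)<\infty$;
\item $h=r$.
\end{enumerate}
\end{proposition}
\begin{proof}
It suffices to show that $\sum_k\sup_{0\le y\le H}G_k(y)<\infty$ a.s.\ for every $H$. To see this, note that after $T_n$ a descent from $2n$ is a translate of the original process stopped at $T_{-n}$. For large $n$ we have $T\le T_{-n}$ and $|\bX|\le n$ on $[0,T]$. Hence the spindles with $\sup f_t\le a_k$ contribute an amount that tends to $0$ as $k\to\infty$, uniformly in $y$. The other spindles are finite in number and continuous.

(a) Take $J=2$ and $w_k=h(a_k)$ in Lemma \ref{lem:upper}. Then $w_k(e^{h_k/w_k}-1)\le2h_k$. Also $h_k(x)\le h(2x)$, and $h_k$ vanishes outside $B_{k-1}\cup B_k\cup B_{k+1}$. Since $\Lambda_{k+1}\le6\Lambda_k$, the bound in Lemma \ref{lem:upper} is summable by \eqref{eq:general}.

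(b) Choose $J$ with $2^J\ge4K$, so that $\eta:=a_{k+J}\le(a_{k+1}/2)^K$. Take $w=w_k=4\cdot2^{-k}(\Gamma_k+g(a_k))$. For $z\ge0$, the set $\{h_k>z\}$ is the $\eta$-neighbourhood of the interval $B_k\cap\{g>z\}$. By (R2), passing to this neighbourhood adds at most $2a_k$ to the $m$-measure. Integrating over level sets,
\[
 \int\big(e^{h_k/w}-1\big)dm\le\int_{B_k}\big(e^{g/w}-1\big)dm+2a_ke^{g(a_k)/w}.
\]
The last term is at most $2$, because $g(a_k)/w\le2^k/4$.

Let $\tilde m=2^{-k}\Lambda_km$, and put $\theta(b)=\tilde m([b,a_k])$ for $b\in B_k$. By the definition of $\Gamma_k$, we have $g/w\le\frac14\log(e+1/\theta)$ on $B_k$. Where $\theta\ge1$, this gives $e^{g/w}-1\le2g/w$. On the rest of $B_k$ we use $\tilde m(\theta\le v)\le v$ to obtain
\[
 \int_{\{\theta<1\}}e^{g/w}\,d\tilde m\le\int_0^1(e+1/v)^{1/4}dv<\infty .
\]
Altogether, $w\Lambda_k\int(e^{h_k/w}-1)dm\le2S_k+C2^kw$. Lemma \ref{lem:upper} now gives
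\[
 \sup_yG_k(y)\le C\big(S_k+\Gamma_k+g(a_k)\big)
\]
for large $k$, and this is summable by \eqref{eq:R1}.

(c) The argument for (a) applies once we verify \eqref{eq:general} with $r$ in place of $g$. We have $r(2x)\le2r(x)$, $r(a_k)\le C\sqrt{a_k}$ and $\Lambda_k\le36\Lambda_{k-2}$. By Minkowski's inequality,
\[
 \Big(\sum_{k\ge2}\Lambda_{k-2}\int_{B_k}r\,dm\Big)^{1/2}\le\sum_{j\ge0}\Big(2^jW(a_j)\int_{(0,a_{j+2}]}r\,dm\Big)^{1/2}.
\]
For large $j$ we have $r(a_{j+2})\le a_j/2$. By \eqref{eq:W}, the $j$th term on the right is then at most $(2e\,2^ja_j)^{1/2}$, which is summable.
\end{proof}

\subsection{Exceptional levels}
We now consider a descent from $2$, and write $\cM$ for its total health. The first construction gains one spindle every few scales.

\begin{proposition}\label{prop:nested}
If (R1) holds and $\sum_kg(a_k)=\infty$, then a.s.\ $\cM(y)=\infty$ for some $y\in[1,2]$.
\end{proposition}
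\begin{proof}
Let $k$ be large, and put $\delta=a_k$ and $a=a_{k+3}=\delta^8$. Call an excursion \emph{good} if it reaches $a$ and then stays above $a^2/2$ for a time at least $a^{K+2}/4$.

Let $\Theta$ be the time that $\bY$ spends in $(a^2,a]$ before it hits $a^2/2$. By the Green function and (R1), $\EE_a\Theta=\sup_x\EE_x\Theta\ge a^{K+2}/2$. The Markov property gives $\EE_a\Theta^2\le2(\EE_a\Theta)^2$. By the Paley--Zygmund inequality, $\PP_a(\Theta\ge\frac12\EE_a\Theta)\ge\frac18$. Thus $\nu(\text{good})\ge1/(8a)$.

By a \emph{$k$-interval} we mean a closed interval in $[1,2]$ between consecutive points of $\mathbb G_k$. Let $I$ be a $k$-interval, and watch the descent for a time $\delta^5$ after it hits the midpoint of $I$. Apply Doob's inequality in $L^2$ to the compensated jumps of size at most $1$, and in $L^1$ to the remaining compensated jumps. This shows that $\bX$ leaves $I$ during this time with probability at most $C\delta^3$. No good spindle arrives with probability at most $\exp(-\delta^{-3}/8)$. These bounds are summable over $I$ and $k$.

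Fix $J$ with $2^J>8(K+2)$. Almost surely, for all large $k$, every $k$-interval $I$ therefore contains the whole life of a good spindle. This spindle has width at least $a^2/2\ge a_{k+5}$ throughout some $(k+J)$-interval $I'\subset I$. Iterating, we obtain nested intervals with a common point $y$, and one spindle for each interval. These spindles are distinct, since each is born and dies within an interval on which all the earlier ones are positive. As $g$ is increasing, $\cM(y)\ge\sum_{i\ge0}g(a_{k+iJ+5})=\infty$.
\end{proof}

The second construction finds levels with large local time and with many additional spindles at each scale. It needs no regularity of $m$.

\begin{proposition}\label{prop:second}
Suppose that $\sum_kS_k=\infty$, or that $\sum_k\Gamma_k=\infty$ and $\sum_kg(a_k)<\infty$. Then $\sup_{1\le y\le2}\cM(y)=\infty$ with positive probability.
\end{proposition}
\begin{proof}
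For $y\in[1,2]$, let $\Xi^y$ be the point process of the pairs $(x,D)$ of those excursions from $y$ that precede the first one with $D>1$. All of them occur before $T_0$, so $\cM(y)\ge\sum_{(x,D)\in\Xi^y}g(x)$.

Let $\mu$ be the distribution of $(x,D)$ under $\bn(\,\cdot\,;D\le1)$, and write $\Poi(q)$ for the law of a Poisson process with intensity $q\,d\mu$. The law of $\Xi^y$ does not depend on $y$. It is
\[
 P=\int\Poi(\ell)\,\pi(d\ell),\qquad\text{where $\pi$ is the exponential law with mean $W(1)$.}
\]
Let $\mathcal G_k$ be the $\sigma$-field generated by the points with $D>a_k$.

\smallskip\noindent\emph{Step 1: a law under which the total health is infinite.}
Fix $\varepsilon\in(0,1)$. For $\ell>0$, put
\[
 q_\ell=\ell+\varepsilon\Lambda_j\ \text{ on }\{a_{j+1}<D\le a_j\},\ j\ge0,\qquad q_\ell=\ell\ \text{ on }\{D>a_0\}.
\]
We have $r(a_j)/a_{j-2}\le Ca_j^{1/4}$. So by Lemma \ref{lem:biclade}(ii) there is $j_0\ge2$ such that
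\begin{equation}\label{eq:shallow}
 \mu(dx,\ D\le a_{j-2})\ge\tfrac34\,m(dx)\quad\text{on }B_j,\qquad j\ge j_0 .
\end{equation}
For $j\ge j_0$, choose $b_j\in B_j$ at which the ratio in \eqref{eq:SG} is at least $\Gamma_j/2$. Put
\[
 \theta_j=2^{-j}\Lambda_j\,m([b_j,a_j]),\qquad n_j=\Big\lfloor\frac{\varepsilon2^j}{\log(e+1/\theta_j)}\Big\rfloor,\qquad A_j=[b_j,a_j]\times(d_j,a_{j-2}],
\]
where $d_j>0$ is so small that $\mu(A_j)\ge\frac12m([b_j,a_j])$. The sets $A_j$ are disjoint. By Lemma \ref{lem:W}, the finite numbers $\lambda_j=\int_{A_j}q_\ell\,d\mu$ satisfy $\lambda_j\ge\varepsilon2^j\theta_j/72$.

Let $Q_\ell$ be the law obtained from $\Poi(q_\ell)$ by adding, for each $j\ge j_0$, exactly $n_j$ independent points with law $\lambda_j^{-1}\one_{A_j}q_\ell\,d\mu$. Let $Q=\int Q_\ell\,\pi(d\ell)$.

We claim that $\sum g(x)=\infty$ $Q$-a.s. If $\sum S_k=\infty$, then \eqref{eq:shallow} gives
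\[
 \int_{\{x\le a_{j_0}\}}g\,q_\ell\,d\mu\ge\tfrac34\varepsilon\sum_{j\ge j_0}\Lambda_{j-2}\int_{B_j}g\,dm=\infty,
\]
and Campbell's theorem applies. In the other case, the added points contribute at least
\[
 \sum_jn_jg(b_j)\ge\sum_j\big(\varepsilon\Gamma_j/2-g(a_j)\big)=\infty .
\]

\smallskip\noindent\emph{Step 2: comparison with $P$.}
We show that, with $C$ independent of $\varepsilon$ and $k$,
\begin{equation}\label{eq:compare}
 Q(F)\le e^{C\varepsilon2^k}P(F)^{1/4},\qquad F\in\mathcal G_k .
\end{equation}

First we remove the added points. Those with $j\ge k+2$ have $D\le a_k$ and do not affect $F$. Adding the others changes $\Poi(q_\ell)$ by the density $\prod_{j\le k+1}(N_j)_{n_j}/\lambda_j^{n_j}$, where $N_j$ is the number of points in $A_j$ and $(N)_n$ is the falling factorial. If $N$ is Poisson with mean $\lambda$, Vandermonde's identity gives
\[
 \lambda^{-2n}\,\bE\big((N)_n^2\big)=\lambda^{-n}\,\bE\big((N+n)_n\big)\le(1+n/\lambda)^n .
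\]
Here $n_j/\lambda_j\le72/\theta_j$, so $n_j\log(1+n_j/\lambda_j)\le C\varepsilon2^j$. By the Cauchy--Schwarz inequality,
\[
 Q_\ell(F)\le e^{C\varepsilon2^k}\,\Poi(q_\ell)(F)^{1/2}.
\]

Next we compare $q_\ell$ with the constant $\ell'=\ell+\varepsilon\Lambda_k$. On $\{D>a_k\}$,
\[
 0\le\sqrt{\ell'}-\sqrt{q_\ell}\le\sqrt\varepsilon\,\sum_{i=0}^k\sqrt{2^iW(a_i)}\,\one_{\{D>a_i\}} .
\]
Since $\mu(D>a_i)\le1/W(a_i)$, the right side has $L^2(\mu)$-norm at most $\sqrt\varepsilon\sum_{i\le k}2^{i/2}\le4\sqrt{\varepsilon2^k}$. On $\mathcal G_k$, the density of $\Poi(q_\ell)$ with respect to $\Poi(\ell')$ has second moment
\[
 \exp\int_{\{D>a_k\}}\frac{(\ell'-q_\ell)^2}{\ell'}\,d\mu\le\exp\Big(4\int_{\{D>a_k\}}\big(\sqrt{\ell'}-\sqrt{q_\ell}\big)^2d\mu\Big)\le e^{64\varepsilon2^k}.
\]
A second use of the Cauchy--Schwarz inequality gives $Q_\ell(F)\le e^{C\varepsilon2^k}\Poi(\ell')(F)^{1/4}$.

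Finally, the image of $\pi$ under $\ell\mapsto\ell'$ is at most $e^{\varepsilon\Lambda_k/W(1)}\pi$, and $\Lambda_k\le C2^k$. Integrating over $\ell$ and using Jensen's inequality proves \eqref{eq:compare}.

\smallskip\noindent\emph{Step 3: truncation.}
By \eqref{eq:compare}, $Q$ has a density $Z_k$ with respect to $P$ on $\mathcal G_k$. Since $P(Z_k>a_k^{-1/4})\le a_k^{1/4}$, we have
\[
 Q\big(Z_k>a_k^{-1/4}\big)\le e^{C\varepsilon2^k}a_k^{1/16}.
\]
Fix $\varepsilon$ so small that this is summable. Then there is $C_0$ such that $Q(Z_k\le C_0a_k^{-1/4}\text{ for all }k)\ge\frac34$. Let $\rho>0$. By Step 1, we can choose $n$ so that the event
\[
 F=\big\{Z_k\le C_0a_k^{-1/4}\text{ for all }k\le n\big\}\cap\Big\{\sum_{D>a_n}g(x)\ge\rho\Big\}\in\mathcal G_n
\]
has $Q(F)\ge\frac12$. Put $V^y=(Z_n\one_F)(\Xi^y)$. Then $\frac12\le\bE V^y\le1$ and $\bE((V^y)^2)\le C_0a_n^{-1/4}$.

\smallskip\noindent\emph{Step 4: the second moment.}
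Let $y'<y$ be points of $\mathbb G_n\cap[1,2]$, and let $k\le n$ be minimal with $a_k\le y-y'$. Then $a_k\ge(y-y')^2/2$. Let $\mathcal H$ be the $\sigma$-field generated by the ordered sequence of all excursions from $y$ with $D>a_k$, without their local time indices.

Every anti-clade at level $y'$ lies within one of these excursions, so $\Xi^{y'}$ is $\mathcal H$-measurable. So are the points of $\Xi^y$ with $D>a_k$. Let $N$ be their number. Given $\mathcal H$, the remaining points of $\Xi^y$ form a Poisson process with intensity $L\one_{\{D\le a_k\}}\mu$, where $L$ is a sum of $N+1$ independent exponential variables with mean $W(a_k)$. This conditional law depends only on $N$. Therefore
\[
 \bE\big(Z_n(\Xi^y)\,\big|\,\mathcal H\big)=Z_k(\Xi^y),
\]
and it follows that
\[
 \bE(V^{y'}V^y)\le\bE\Big(V^{y'}\,Z_k(\Xi^y)\,\one_{\{Z_k(\Xi^y)\le C_0a_k^{-1/4}\}}\Big)\le C_0a_k^{-1/4}\le C(y-y')^{-1/2}.
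\]
Hence $V=a_n\sum_{y\in\mathbb G_n\cap[1,2]}V^y$ satisfies $\bE V\ge\frac12$ and $\bE V^2\le C$, with $C$ independent of $n$ and $\rho$. Thus
\[
 \bP\Big(\sup_{1\le y\le2}\cM(y)\ge\rho\Big)\ge\bP(V>0)\ge\frac1{4C}.
\]
Letting $\rho\to\infty$ completes the proof.
\end{proof}

\begin{lemma}[Zero-one law]\label{lem:01}
If the total health of a descent from $2$ is unbounded with positive probability, then the conclusion of Theorem \ref{thm:main}(ii) holds.
\end{lemma}
\begin{proof}
Let $\Omega(t_1,t_2)$ be the event that $y\mapsto\sum_{t_1<t\le t_2}g(x_t(y))$ is unbounded. This function is lower semicontinuous, so the event is determined by the rational levels. It is unaffected by translating the scaffolding, and so it depends only on the atoms of $\bN$ in $(t_1,t_2]$. Also $\Omega(t_1,t_3)=\Omega(t_1,t_2)\cup\Omega(t_2,t_3)$.

Delete the finitely many spindles in $(0,t]$ with $\sup f>a$, and subtract their jumps from $\bX$. This removes finitely many bounded terms and translates finitely many pieces of the scaffolding, so it does not affect $\Omega(0,t)$. As $a>0$ is arbitrary, Kolmogorov's zero-one law gives $\bP(\Omega(0,t))\in\{0,1\}$.

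By hypothesis, this probability is $1$ for some $t$. Since $\bP(\Omega(0,t/n)^c)^n=\bP(\Omega(0,t)^c)$, it is $1$ for every $t>0$. So a.s.\ $\Omega(t_1,t_2)$ holds for all rational $t_1<t_2$. By right-continuity of $\bX$, the total health is then unbounded in every neighbourhood of every level $\bX_t$ with $t<T$. The open sets $\{\cM>n\}$ are therefore dense in each open interval contained in the range. They contain rational points in every subinterval, and their intersection is dense by Baire's theorem.
\end{proof}

\subsection{Proof of the integral tests}
\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
The continuity statements follow from Proposition \ref{prop:l1}(a), (b) and \eqref{eq:l1}. If $\sum S_k=\infty$, we apply Proposition \ref{prop:second} and Lemma \ref{lem:01}. If $\sum\Gamma_k=\infty$ and Assumption R holds, we apply Proposition \ref{prop:nested} or Proposition \ref{prop:second}, according as $\sum g(a_k)$ diverges or converges, and then Lemma \ref{lem:01}. For the last sentence of Theorem \ref{thm:general}, note that $\int_{B_k}dx/x=2^k\log2$. Hence $\sum2^kg(a_k)<\infty$ if and only if $\int_0g(x)\,dx/x<\infty$.
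\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tests}]
In cases (a) and (b) we have $2^k\le C\mb(a_k)$. Since $\Gamma_k\le2^kg(a_k)$,
\[
 \sum_k\Gamma_k\le2\sum_i2^i\big(g(a_i)-g(a_{i+1})\big)\le C\int_0\mb\,dg .
\]
The right side is finite if $\int_0g\,dm<\infty$, and hence if $\sum S_k<\infty$. So only $\sum S_k$ matters in these cases.

By \eqref{eq:W}, $1/W(a_{k+1})\ge\mb(a_k)-a_k$. In case (a) this shows that $(\Lambda_k)$ is bounded, which gives the claim. In case (b) we also use the upper bound in \eqref{eq:W} with $t=a_k$ and $b=a_{k+2}$, together with $\int_{(0,b]}r\,dm\le Cb(\log\frac1b)^2$. We obtain $W(a_k)\asymp2^{-k}$ and $\Lambda_k\asymp k^2$. Since $\log\log\frac1x\asymp k$ on $B_k$, the claim follows.

In case (c), $\Lambda_k\le C2^k$ gives $S_k\le C2^ka_k^\varepsilon$ and $\Gamma_k\le Cg(a_k)$. With \eqref{eq:R1}, the test becomes $\sum g(a_k)<\infty$. This is the stated condition, because $\int_{B_k}dx/(x\log\frac1x)=\log2$.
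\end{proof}

\subsection{Simple Markov property and continuity in the initial state}
We now work under the hypotheses of Theorem \ref{thm:markov}. Let $\beta\in\cS$, and let $(x_i(y))_i$ be the widths at level $y$ of all spindles of all the clades, in their left-to-right order.

By Lemma \ref{lem:biclade}(ii) and the Borel--Cantelli lemma, only finitely many clades reach any given positive level. Each clade has a continuous skewer process, and Proposition \ref{prop:l1}(c) applies to it. Hence, a.s., $\beta^y\in\cS$ for all $y$, and both $\beta^y$ and $(r(x_i(y)))_i\in\ell^1$ are continuous on $(0,\infty)$. If $\beta$ is finite, both are continuous at $0$ as well. Enumerating blocks by size shows that $\beta\mapsto\bP_\beta$ is a Borel kernel.

\begin{lemma}\label{lem:zero}
Under $\bP_\beta$, we have $\sum_i|r(x_i(y))-r(x_i(0))|\to0$ in probability as $y\downarrow0$.
\end{lemma}
\begin{proof}
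Let $\phi(v)=\nu(r(f(v)))=\nu((\zeta-v)^+)$. Its Laplace transform is $\psi(\lambda)/\lambda^2$, so $(W*\phi)(y)=y$. Consider a clade from width $x$ whose initial spindle has lifetime $\zeta$. By \eqref{eq:pot}, the other spindles contribute to $\sum_ir(x_i(y))$ a conditional mean
\[
 \int_0^y\big(W(z)-W(z-\zeta)\big)\phi(y-z)\,dz=y\wedge\zeta .
\]
The initial spindle contributes a mean $\EE_x((\zeta-y)^+)$. So the total mean is $r(x)$ at every level. All but finitely many clades therefore contribute an arbitrarily small mean, uniformly in $y$. Each of the remaining clades is continuous at $0$.
\end{proof}

\begin{proposition}[Simple Markov property]\label{prop:simple}
Let $y>0$. Under $\bP_\beta$, given $(\beta^z,z\le y)$, the process $(\beta^{y+z},z\ge0)$ has law $\bP_{\beta^y}$.
\end{proposition}
\begin{proof}
Since the clades are independent, it suffices to consider one of them. Let $\sigma$ be the first time at which its scaffolding is above $y$. If there is no such time before $T_0$, the clade contributes nothing from level $y$ onwards. Otherwise, let $\mathcal B$ be the $\sigma$-field generated by the following: the spindles before $\sigma$; the part of the spindle at $\sigma$ up to level $y$; and the anti-clades of the later excursions from $y$, with their local time indices.

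The process $(\beta^z,z\le y)$ is $\mathcal B$-measurable, and so is the index of the excursion during which $0$ is hit. Consider the part above $y$ between $\sigma$ and the return to $y$, and let $x$ be its initial width. It has conditional law $\bC_x$. If $\sigma=0$, this follows from the Markov property of the initial spindle. If $\sigma>0$, it follows from the compensation formula and the Markov property of $\nu$.

The later excursions form an independent PRM. By Lemma \ref{lem:biclade}(i) and the marking theorem, given $\mathcal B$, their clades are independent, with laws $\bC_{x'}$ for the respective crossing widths $x'$. Almost surely no spindle is born exactly at level $y$. So $(\beta^{y+z},z\ge0)$ is the concatenation of the skewers of those of these clades that occur before $T_0$, and these correspond to the blocks of $\beta^y$.
\end{proof}

\begin{proposition}[Continuity in the initial state]\label{prop:feller}
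Let $\beta_n,\beta\in\cS$ have widths $(x_{n,i})_i$ and $(x_i)_i$, indexed by the same countable ordered set with zeros allowed. Suppose that $\sum_i|r(x_{n,i})-r(x_i)|\to0$. Then, for every $t>0$, the law of $(\beta^z,z\ge t)$ under $\bP_{\beta_n}$ converges in total variation to its law under $\bP_\beta$.
\end{proposition}
\begin{proof}
Let $\varepsilon>0$. Choose a finite set $I$ of indices with $x_i>0$ such that $\sum_{i\notin I}r(x_i)<\varepsilon t$. The same bound holds for $(x_{n,i})_i$ when $n$ is large. By Lemma \ref{lem:biclade}(ii), in each of the two processes the clades outside $I$ all stay below level $t$, except with probability $\varepsilon$.

Choose $t'\in(0,t)$ with $\sum_{i\in I}\PP_{x_i}(\zeta\le t')<\varepsilon$. For $i\in I$ we have $x_{n,i}\to x_i$, so by dominated convergence
\[
 \int p_{t'}(x_{n,i},z)\wedge p_{t'}(x_i,z)\,m(dz)\to\PP_{x_i}(\zeta>t').
\]
For large $n$ we can therefore couple the initial spindles so that, except with probability $\varepsilon$, for every $i\in I$ they are positive at level $t'$ and agree from that level on. Their lifetimes then agree, and we use the same PRM for the rest of the two clades. The two processes now coincide on $[t,\infty)$, except with probability $3\varepsilon$.
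\end{proof}

\subsection{Strong Markov property and proof of Theorem \ref{thm:markov}}
\begin{proof}[Proof of Theorem \ref{thm:markov}]
(i) Only the strong Markov property remains to be proved. Let $\tau$ be a stopping time of the right-continuous natural filtration $(\mathcal F^y)$, and let $F\in\mathcal F^\tau$ with $F\subset\{\tau<\infty\}$. Put $\tau_n=2^{-n}(\lfloor2^n\tau\rfloor+1)$. Let $\Phi$ be a bounded continuous function of the values of a path at finitely many positive levels. Since $\tau_n>\tau$ takes countably many values, Proposition \ref{prop:simple} gives
\[
 \bE_\beta\big(\one_F\,\Phi(\beta^{\tau_n+\cdot})\big)=\bE_\beta\big(\one_F\,\bE_{\beta^{\tau_n}}(\Phi)\big).
\]
By continuity on $(0,\infty)$, the left side converges to $\bE_\beta(\one_F\Phi(\beta^{\tau+\cdot}))$.

On $\{0<\tau<\infty\}$ we have $(r(x_i(\tau_n)))_i\to(r(x_i(\tau)))_i$ in $\ell^1$ a.s. On $\{\tau=0\}$ the same holds along a deterministic subsequence, by Lemma \ref{lem:zero}. By Proposition \ref{prop:feller}, the right side converges along this subsequence to $\bE_\beta(\one_F\bE_{\beta^\tau}(\Phi))$. A monotone class argument completes the proof of (i).

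(ii) Continuity at $0$ can be tested along rational levels, so $\cS_0$ is a Borel set. We have already seen that it contains the finite partitions. Let $\tau>0$ be a stopping time. On $\{\tau<\infty\}$, the shifted path $\beta^{\tau+\cdot}$ is continuous at $0$, and by (i) its conditional law is $\bP_{\beta^\tau}$. Hence $\beta^\tau\in\cS_0$ a.s.\ on $\{\tau<\infty\}$. Thus the optional set $\{(y,\omega):y>0,\ \beta^y(\omega)\notin\cS_0\}$ contains the graph of no stopping time that is finite with positive probability. By the optional section theorem \cite[Chapter IV]{DM}, applied in the completed filtration, this set is evanescent.

(iii) Up to time $T$ the scaffolding consists of complete excursions from $0$, selected by their indices alone. By Proposition \ref{prop:l1}(c), $\beta^0\in\cS$. By Lemma \ref{lem:biclade}(i), given $\beta^0$, the clades of these excursions are independent and have the laws used to define $\bP_{\beta^0}$. So $(\beta^y,y\ge0)$ has conditional law $\bP_{\beta^0}$. It is continuous at $0$ by hypothesis, and hence $\beta^0\in\cS_0$ a.s.
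\end{proof}

\end{document}
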